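\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Constraints on mirror matter within the Earth from the breathing mode and the moment of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive new geophysical limits on the fraction $x$ of the Earth's mass that can consist of mirror matter. The breathing mode $_0S_0$ and the moment of inertia respond in nearly the same way to a redistribution of ordinary matter. We combine them into an inequality from which the unknown densities of the core and mantle cancel, and which holds for any radial distribution of mirror matter. We assume that the mirror matter does not resonate with the mode and, as in earlier work, take the seismic velocities from the Preliminary Reference Earth Model (PREM). For a stable non-rotating mirror body of any size we find $x\le5\times10^{-4}$, or $x\le1.0\times10^{-3}$ if the inner core and upper mantle densities are also varied. The existing radius-independent limit is $3.8\times10^{-3}$. For condensed mirror matter we exclude $7.7\times10^{-4}<x<4.7\times10^{-3}$ even if it rotates with the Earth. Matter that is both diffuse and co-rotating cannot be bounded by these data. The results apply to any fluid or solid coupled to ordinary matter only by gravity.
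\end{abstract}
\maketitle

\section{Introduction}

Parity can be an exact symmetry if every known particle has a mirror partner \cite{flv}. Mirror atoms would form gases, liquids and solids like ours, but might interact with us only gravitationally. A considerable mass of such material could then lie unnoticed inside the Earth.

Ignatiev and Volkas \cite{iv} obtained the first direct limits on this mass, $M_1=xM_\oplus$. They replaced part of the PREM \cite{prem} density by a uniform mirror ball of radius $R_1$, and required the period of $_0S_0$ to change by less than $0.05\%$. For $R_1/R_\oplus=0.19$, $0.55$ and $0.89$ they found
\begin{equation}
x\lesssim3.8\times10^{-4},\qquad 7.4\times10^{-4},\qquad 3.8\times10^{-3},
\label{old}
\end{equation}
and proposed the last number as a radius-independent bound.

To our knowledge these remain the strongest direct limits on stationary, gravitationally coupled matter inside the Earth. Satellite and lunar ranging constrain dark mass outside the planet \cite{adler}. Gravimeter searches constrain the product of the mass and orbital radius of a moving object \cite{grav}. Neutrino weighing of the Earth has given limits of about $20\%$, with a few per cent projected \cite{nu}. A recent study of dark objects at the Earth's centre adopts $x\lesssim0.1$ \cite{bbt}.

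In this work we tighten Eq.~(\ref{old}) while dropping two of its assumptions: that the mirror density is uniform, and that ordinary matter is missing just where mirror matter is present. The use of $_0S_0$ and of a modified Adams--Williamson equation comes from Ref.~\cite{iv}. Combining data so that unwanted parameters cancel is the method of Backus and Gilbert \cite{bg}. What is new is the particular combination, the treatment of the spin and motion of the mirror matter, and the resulting limits.

Section II describes the reference model and the data. Section III derives the basic inequality and applies it to non-rotating mirror matter. Rotation is treated in Section IV, and Section V contains our conclusions.

\section{The reference Earth and its breathing mode}

Indices 0 and 1 denote ordinary and mirror matter. Quantities without an index belong to PREM: density $\rho$, bulk modulus $K$, shear modulus $\mu$, seismic parameter $\Phi=K/\rho$, gravity $g$, and the mass $m(r)$ and moment of inertia $I(r)$ inside radius $r$. At the surface $r=R$ the last two equal $M$ and $I=\frac23M\langle r^2\rangle$.

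A radial oscillation with displacement $U=rs(r)$, dilatation $\Delta$ and radial stress $\sigma$ obeys \cite{dt}
\begin{equation}
(r^3s)'=r^2\Delta,\qquad \sigma=K\Delta+\tfrac43\mu rs',\qquad
\sigma'=-4\mu s'-\rho\Big(\omega^2+\frac{4g}{r}\Big)U .
\label{mode}
\end{equation}
Here $s$ and $\sigma$ are continuous and $\sigma(R)=0$. These equations imply
\begin{equation}
(r^3s\sigma)'=r^2\Big[K\Delta^2+\tfrac43\mu(rs')^2-\rho\Big(\omega^2+\frac{4g}{r}\Big)U^2\Big].
\label{flux}
\end{equation}
The integral of the right-hand side over the Earth vanishes and is stationary with respect to $U$ (Rayleigh's principle). We shall need
\begin{equation}
N=\int_0^R\rho U^2r^2dr,\qquad Y(r)=\frac{r^3s\sigma}{2\omega^2N},\qquad
\Gamma(r)=\frac{2GM}{\omega^2N}\int_r^R\rho s^2r'dr' .
\label{defs}
\end{equation}

We measure $r$ in $10^3$ km, $\rho$ in g/cm$^3$, $g$ in m/s$^2$, stresses in GPa and $\omega^2$ in $10^{-6}\,$s$^{-2}$. The PREM frequency of $_0S_0$ is $814.31\,\mu$Hz \cite{prem,mw}, so $\omega^2=26.18$. Also $GM=398.6$ and $\langle r^2\rangle=20.14$.

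Table~\ref{t1} gives the solution of Eq.~(\ref{mode}), for which $N=6293$. It was obtained by hand from the PREM tables, using a power series in the inner core and steps of at most 200 km elsewhere. Each row can be checked against the preceding one with Eq.~(\ref{mode}).

There are two global checks. First, the surface condition was not imposed, yet the integration ends with $\sigma(R)=2\times10^{-4}\sigma(0)$. Second, separate evaluations of the two sides of the identity
\begin{equation}
\frac1M\int\Gamma\,dm=\frac{2}{\omega^2N}\int_0^R\rho gU^2r\,dr
\label{check}
\end{equation}
both give $0.166$. The eigenfunction enters only coefficients of small perturbations, so per cent accuracy is sufficient.

\begin{table}
\caption{The mode $_0S_0$, normalised to $s(0)=1$. Double entries are the values below and above a discontinuity.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$r$&$\rho$&$g$&$s$&$\Delta$&$\sigma$&$Y$&$\Gamma$\\ \hline
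0&13.09&0&1&3&4276&0&0.526\\
1.2215&12.76/12.17&4.40&0.9818&2.908/2.988&3899&0.0212&0.481\\
1.8&11.81&6.17&0.9890&2.958&3484&0.0610&0.431\\
2.2&11.48&7.36&0.9837&2.905&3119&0.0991&0.387\\
2.6&11.08&8.50&0.9727&2.830&2701&0.1401&0.337\\
3.0&10.60&9.56&0.9569&2.734&2243&0.1759&0.282\\
3.48&9.90/5.57&10.68&0.9313&2.577/2.630&1660&0.1977&0.213\\
3.8&5.41&10.31&0.9138&2.524&1458&0.2218&0.187\\
4.2&5.21&10.05&0.8897&2.399&1205&0.2411&0.154\\
4.6&5.00&9.95&0.8616&2.233&955&0.2431&0.120\\
5.0&4.79&9.93&0.8282&2.030&711&0.2233&0.088\\
5.4&4.56&9.97&0.7886&1.785&476&0.1793&0.057\\
5.701&4.38/3.99&10.01&0.7537&1.529/1.618&308&0.1303&0.035\\
5.971&3.72/3.54&9.97&0.7210&1.397/1.441&173&0.0804&0.019\\
6.151&3.44/3.36&9.90&0.6970&1.185/1.280&92&0.0451&0.010\\
6.3466&3.38&9.84&0.6663&0.857&9&0.0045&0.001
\end{tabular}
\end{ruledtabular}
\end{table}

We use three observations, each written as a fractional difference from PREM.

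1. \emph{Frequency.} The measured value is $814.657\,\mu$Hz \cite{rosat}. Rotation and ellipticity raise the frequency of a spherical model by the fraction $3.36\times10^{-4}$ \cite{ds}. This is close to $\frac53\Omega^2/\omega^2$, where $\Omega$ is the Earth's angular velocity, and it accounts for most of the $0.05\%$ misfit used in Ref.~\cite{iv}. The remainder is $+0.9\times10^{-4}$. The measurement error is below $10^{-5}$, but we allow $10^{-4}$ for unmodelled aspherical structure:
\begin{equation}
\epsilon_\omega\equiv\delta\omega/\omega\ge-0.1\times10^{-4}.
\label{d1}
\end{equation}

2. \emph{Moment of inertia.} The value appropriate to a spherical model is $I/M=(1.342354\pm0.000031)\times10^{13}\,$m$^2$ \cite{cv}. The PREM density polynomials give $1.34270\times10^{13}\,$m$^2$. Allowing twice the quoted error,
\begin{equation}
\epsilon_I\equiv\delta\ln(I/M)\ge-3.04\times10^{-4}.
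\label{d2}
\end{equation}

3. \emph{Mass.} The same polynomials give $M=5.9732\times10^{24}\,$kg, while the observed $GM_\oplus$ is $3.986004\times10^{14}\,$m$^3$/s$^2$. For the present value of $G$, or the smaller values in use when PREM was built,
\begin{equation}
\epsilon_M\equiv\delta\ln(GM)\ge-1.7\times10^{-4}.
\label{d3}
\end{equation}

\section{Static constraints}

\subsection{An instructive example}

Suppose that the PREM density and moduli are shared everywhere between ordinary and mirror matter in the ratio $(1-x):x$, as in the introductory example of Ref.~\cite{iv}. The two components can oscillate together, and every PREM frequency is reproduced. If they also rotate together, the mass and moment of inertia are unchanged. Our data then allow any $x$, so some assumption about the mirror matter is unavoidable.

Now stop the rotation of the mirror component. The angular momentum of the Earth falls by the fraction $x$, and the precession rate reveals this. One could compensate by moving ordinary matter outwards, but that would lower the frequency of $_0S_0$. Our limits express this conflict quantitatively.

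We work to first order in $x$ and in the departures from PREM, and assume the following.

(i) The mirror matter is a spherically symmetric fluid or solid in hydrostatic equilibrium inside the Earth.

(ii) It has no radial eigenfrequency between $0.85\,\omega$ and $1.05\,\omega$.

(iii) The seismic velocities of the ordinary matter, and the radii of its discontinuities, are those of PREM.

Reference \cite{iv} neglects the motion induced in the mirror matter by the mode, and makes no allowance for errors in the velocities. We relax the assumption on the velocities in Section III\,F.

\subsection{Mass, inertia and the Adams--Williamson equation}

Write $\rho_0=\rho\,[1+y(r)]$ with $y$ unknown, and let $\delta m_0(r)=\int_0^ry\,dm$. The observed mass requires
\begin{equation}
\frac1M\int y\,dm=\epsilon_M-x .
\label{mass}
\end{equation}

The moment of inertia is inferred from precession. The precession rate is proportional to the lunisolar torque, which is fixed by the measured quadrupole moment, divided by the spin angular momentum. The quantity determined is thus the total spin divided by $\Omega$. Let $S_1$ be the mirror spin about the Earth's axis, taken to precess with the Earth. Up to terms of order $x$ times the flattening,
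\begin{equation}
\frac1M\int\frac{r^2}{\langle r^2\rangle}\,y\,dm=\epsilon_M+\epsilon_I-\frac{S_1}{I\Omega}.
\label{inertia}
\end{equation}

In a homogeneous adiabatic layer the Adams--Williamson equation states that $-d\ln\rho_0/dr$ is the total gravity divided by $\Phi$. It describes the core and the lower mantle, $r<r_L=5.701$. We therefore write
\begin{equation}
dy=-\theta(r_L-r)\frac{\delta g}{\Phi}\,dr+dy_*,\qquad
\delta g=\frac{G(\delta m_0+m_1)}{r^2},
\label{aw}
\end{equation}
where $m_1(r)$ is the enclosed mirror mass. This equation defines $dy_*$ and involves no loss of generality. The term $dy_*$ contains changes of the density jumps, changes within the upper mantle, and any additional non-adiabatic gradient.

\subsection{Frequency of the breathing mode}

Let $U_1$ be the displacement of the mirror matter. During the oscillation the mirror mass enclosed by a shell of ordinary matter changes by $4\pi r^2\rho_1(U-U_1)$. The equation of motion becomes
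\begin{equation}
\sigma'=-4\mu_0s'-\rho_0\Big(\omega^2+\frac{4(g+\delta g)}{r}\Big)U+4\pi G\rho_0\rho_1(U-U_1),
\label{two}
\end{equation}
and the mirror matter obeys the same equation with the roles exchanged. Similar two-fluid equations are used for stars containing dark matter \cite{leung}. Rayleigh's principle gives three contributions to $\epsilon_\omega$.

First, at fixed velocities $\rho$, $K$ and $\mu$ are all multiplied by $1+y$. By Eq.~(\ref{flux}) this contributes $\int y\,dY$.

Second, the change of static gravity contributes
\begin{equation}
-\frac{2}{\omega^2N}\int_0^R\rho U^2\,\delta g\,r\,dr=-\frac1M\int\Gamma\,(y\,dm+dm_1),
\end{equation}
where we have exchanged the order of integration.

Third, the last term of Eq.~(\ref{two}) contributes a shift given by
\begin{equation}
4\pi N\,\delta\omega^2=\int4\pi G\rho\,U(U-U_1)\,dm_1 .
\label{third}
\end{equation}
The mirror equation has the form $(L-\omega^2)U_1=4\pi G\rho U$. The operator $L$ is self-adjoint with respect to $dm_1$, and its eigenvalues $\omega_n^2$ describe radial oscillations with the ordinary matter held fixed. These are the frequencies meant in (ii). Let $c_n$ be the coefficients of $4\pi G\rho U$ in the orthonormal eigenfunctions of $L$. Then
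\begin{equation}
-\int4\pi G\rho\,UU_1\,dm_1=\sum_n\frac{c_n^2}{\omega^2-\omega_n^2}
\le\frac{\int(4\pi G\rho U)^2dm_1}{(1-0.85^2)\,\omega^2}.
\label{spec}
\end{equation}
The inequality follows from (ii) and Parseval's identity, since terms with $\omega_n>\omega$ are negative. The upper end of the interval in (ii) serves only to keep the perturbation small.

Adding the three contributions, we obtain
\begin{equation}
\epsilon_\omega\le\int y\Big(dY-\frac{\Gamma\,dm}{M}\Big)-\frac1M\int(\Gamma-B)\,dm_1,
\label{shift}
\end{equation}
where
\begin{equation}
B(r)=\frac{GM\rho U^2}{2\omega^2N}\Big(1+\frac{4\pi G\rho}{0.2775\,\omega^2}\Big).
\label{B}
\end{equation}
No mirror equation of state has been used.

\subsection{Elimination of the ordinary density}

We introduce functions $W$, $T$, $A$ and constants $a$, $b$ satisfying
\begin{gather}
W(r)=Y(r)-T(r)-a\,\frac{m(r)}{M}+b\,\frac{I(r)}{I},\label{W}\\
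T(r)=\frac1M\int_0^r(\Gamma-A)\,dm,\qquad
A(r)=\theta(r_L-r)\,GM\int_r^{r_L}\frac{W\,dr'}{\Phi r'^2}.\label{A}
\end{gather}
Clearly $W(0)=0$. We fix $a$ and $b$ by requiring that $W$ also vanish at the core--mantle boundary and at the surface.

Since $A$ is small, these equations are easily solved by iteration. The solution is given in Table~\ref{t2} and can be verified by substitution. The two conditions read
\begin{equation}
0.3247\,a-0.1138\,b=0.0953,\qquad a-b=-0.1591,
\end{equation}
so that $a\simeq0.537$ and $b\simeq0.697$.

\begin{table}
\caption{The solution of Eqs.~(\ref{W}) and (\ref{A}), and the sensitivity to mirror mass. The last two columns are averages over a ball of radius $r$, without and with co-rotation.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
$r$&$m/M$&$I(r)/I$&$T$&$A$&$W$&$B$&$k$&$\bar k$&$\bar k_c$\\ \hline
0&0&0&0&0.051&0&0&1.01&1.012&1.012\\
1.2215&0.0165&0.0007&0.0075&0.042&0.0054&0.05&0.92&0.957&0.926\\
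1.8&0.0502&0.0048&0.0215&0.032&0.016&0.11&0.83&0.897&0.830\\
2.2&0.0895&0.0127&0.0365&0.024&0.023&0.15&0.75&0.847&0.747\\
2.6&0.1443&0.0285&0.0552&0.016&0.027&0.20&0.66&0.790&0.650\\
3.0&0.2159&0.0566&0.0764&0.010&0.023&0.23&0.57&0.730&0.543\\
3.48&0.3247&0.1138&0.1024&0.006&0&0.27/0.12&0.47/0.63&0.655&0.403\\
3.8&0.3737&0.1461&0.1119&0.006&0.011&0.13&0.59&0.644&0.344\\
4.2&0.4452&0.2030&0.1237&0.004&0.020&0.14&0.55&0.624&0.258\\
4.6&0.5283&0.2832&0.1348&0.003&0.022&0.15&0.50&0.600&0.161\\
5.0&0.6233&0.3921&0.1445&0.001&0.017&0.15&0.47&0.575&0.056\\
5.4&0.7297&0.5352&0.1520&0.000&0.008&0.15&0.44&0.550&$<0$\\
5.701&0.8169&0.6688&0.1560&0&0.001&0.15/0.13&0.43/0.44&0.532&$<0$\\
5.971&0.8921&0.7959&0.1581&0&$-0.003$&0.12&0.44&0.520&$<0$\\
6.151&0.9406&0.8845&0.1588&0&$-0.003$&0.11&0.44&0.513&$<0$\\
6.371&1&1&0.1591&0&0&$<0.10$&$>0.43$&0.506&$<0$
\end{tabular}
\end{ruledtabular}
\end{table}

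By Eq.~(\ref{W}), the first integral in Eq.~(\ref{shift}) equals
\begin{equation}
\int y\,dW-\frac1M\int Ay\,dm+\frac aM\int y\,dm-\frac bM\int\frac{r^2}{\langle r^2\rangle}\,y\,dm .
\label{step}
\end{equation}
We integrate the first term by parts, insert Eq.~(\ref{aw}) and exchange the order of integration:
\begin{equation}
\int y\,dW=-\int W\,dy=\frac1M\int A\,(y\,dm+dm_1)-\int W\,dy_* .
\end{equation}
The terms containing $Ay$ cancel. The last two terms of Eq.~(\ref{step}) are given by Eqs.~(\ref{mass}) and (\ref{inertia}). Equation (\ref{shift}) thus becomes our basic inequality,
\begin{equation}
\boxed{\ \frac1M\int k(r)\,dm_1-b\,\frac{S_1}{I\Omega}\le X\ }
\label{main}
\end{equation}
with
\begin{equation}
k=a+\Gamma-A-B,\qquad X=-\epsilon_\omega-b\,\epsilon_I+(a-b)\,\epsilon_M-\int W\,dy_* .
\label{kX}
\end{equation}

Two properties make it useful. First, $k>0.42$ at every radius, so contributions of mirror matter at different depths cannot cancel. Second, the ordinary density has almost disappeared. Its overall scale and its jump at the core--mantle boundary do not enter at all, and $|W|<0.004$ throughout the upper mantle, where the Adams--Williamson equation fails.

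We evaluate $X$ in two cases. In the first, the core and mantle densities are rescaled freely and readjust according to Eq.~(\ref{aw}), but $dy_*=0$ away from the core--mantle boundary. Equations (\ref{d1})--(\ref{d3}) give
\begin{equation}
X\le(0.10+2.12+0.27)\times10^{-4}<X_0\equiv2.5\times10^{-4}.
\label{X0}
\end{equation}

In the second case we also let the density jump at the inner core boundary take any value up to $1.0\,$g/cm$^3$. The PREM value is $0.60\,$g/cm$^3$, and Ref.~\cite{mg} finds $0.82\pm0.18\,$g/cm$^3$. The step in $y_*$ there is then at least $-0.031$. We further allow $y_*$ an arbitrary shape at $r\ge r_L$, with total variation up to $2\%$. Then
\begin{equation}
X\le X_0+0.0054\times0.031+0.004\times0.02<X_1\equiv5.0\times10^{-4}.
\label{X1}
\end{equation}
The allowances have been added linearly, each with the unfavourable sign. Like Eq.~(\ref{old}), the resulting limits are not statistical confidence limits. Reference \cite{iv} does not vary the inner core or upper mantle independently, so $X_0$ gives the closer comparison with it.

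\subsection{Arbitrary distribution of the mirror matter}

Let $S_1=0$. For any mirror density whatever, Eq.~(\ref{main}) gives $x\le X/0.42$. This is $6.0\times10^{-4}$ for $X_0$ and $1.2\times10^{-3}$ for $X_1$.

In stable hydrostatic equilibrium $\rho_1$ does not increase outwards. It is then a superposition, with positive weights, of uniform balls. For a ball of radius $R_1$ the relevant sensitivity is
\begin{equation}
\bar k(R_1)=\frac{3}{R_1^3}\int_0^{R_1}k\,r^2dr .
\end{equation}
Table~\ref{t2} shows that $\bar k$ decreases with radius. Hence every stable distribution contained within $R_1$ obeys $x\le X/\bar k(R_1)$. Since $\bar k(R)>0.50$, we find for any size and profile
\begin{equation}
x\le5.0\times10^{-4}\quad(X_0),\qquad\qquad x\le1.0\times10^{-3}\quad(X_1).
\label{result}
\end{equation}
These limits are smaller than $3.8\times10^{-3}$ by factors of $7.6$ and $3.8$.

The gain is not due to the updated inputs alone. Reference \cite{iv} used the tolerances $|\epsilon_\omega|\le5\times10^{-4}$, $|\epsilon_I|\le3\times10^{-4}$ and $|\epsilon_M|\le1.3\times10^{-4}$. These would replace $X_0$ by $7.3\times10^{-4}$ and give $x\le1.5\times10^{-3}$.

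\subsection{Dependence on the reference model}

The main limitation, here as in Ref.~\cite{iv}, is assumption (iii). The PREM velocities have errors, and they were fitted to data that included $_0S_0$.

Let $\epsilon_v$ be the fractional correction to $\sqrt{K/\rho}$ and $\sqrt{\mu/\rho}$, averaged with the compressional and shear energies in Eq.~(\ref{flux}) as weights. By Eq.~(\ref{check}) these two terms integrate to $(1+2\times0.166)\,\omega^2N$. Rayleigh's principle therefore adds $1.33\,\epsilon_v$ to the right-hand sides of Eqs.~(\ref{shift}) and (\ref{main}). Our more conservative limit becomes
\begin{equation}
x\le1.0\times10^{-3}+2.7\,|\epsilon_v| .
\label{vel}
\end{equation}
An error of a few times $10^{-4}$ is thus significant. Determining $\epsilon_v$ would require a joint inversion of many modes and travel times, which we have not performed.

The improvement over Eq.~(\ref{old}) does not depend on $\epsilon_v$. The last limit there rests on a frequency shift of magnitude $0.136\,x$, so the same error turns it into $3.8\times10^{-3}+9.8\,|\epsilon_v|$. This exceeds Eq.~(\ref{vel}) by a factor of at least $3.6$ for every $\epsilon_v$.

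The effect of further density freedom can be read from $W$. For example, an extra non-adiabatic variation of $1\%$ in the lower mantle adds at most $2.2\times10^{-4}$ to $X$.

Table~\ref{t1} can also be applied to the configurations of Ref.~\cite{iv}. With $\delta\rho_0=-\rho_1$ and $U_1=0$, the ratio $-\epsilon_\omega/x$ is the volume average over the ball of $M\,dY/dm-GM\rho U^2/(2\omega^2N)$. For the three radii we find $1.27$, $0.50$ and $-0.08$, whereas Ref.~\cite{iv} implies magnitudes $1.3$, $0.83$ and $0.14$. We have not traced the difference, and we compare throughout with the published limits, which are the stronger ones. The sign change, near $R_1=0.86R$, shows that this mode alone cannot give a radius-independent bound.

\section{Rotating mirror matter}

No friction acts between the two kinds of matter. However, the non-axisymmetric part of the Earth's field could spin up a dissipative mirror body, so rotation must be considered. Put $j=S_1/(M_1R^2\Omega)$. Since $I=0.3308MR^2$, Eq.~(\ref{main}) gives for any stable profile
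\begin{equation}
x\,(0.50-2.11\,j)\le X .
\label{spin}
\end{equation}
Even with $X=X_1$ this improves on $3.8\times10^{-3}$ for all $j\le0.17$. For comparison, a uniform co-rotating ball filling the core has $j=0.12$.

Now assume only that the mirror matter nowhere rotates faster than the Earth. Then $S_1\le\frac23\Omega\int r^2dm_1$, and
\begin{equation}
\frac1M\int k_c\,dm_1\le X,\qquad k_c=k-b\,\frac{r^2}{\langle r^2\rangle}.
\label{corot}
\end{equation}
The ball average $\bar k_c=\bar k-0.02075\,R_1^2$ is listed in Table~\ref{t2}. It decreases with radius and remains positive up to $R_1\simeq0.82R$. Below this radius every stable profile obeys $x\le X/\bar k_c(R_1)$. Beyond it we obtain no limit, in agreement with Section III\,A.

For mirror matter proper, the radius is not independent of the mass. Its photons escape through the Earth, so it can cool and condense. The lightest cold condensed phase is liquid hydrogen, with density $0.07\,$g/cm$^3$. We therefore call a stable mirror body \emph{condensed} if $\rho_1\ge0.07\,$g/cm$^3$ throughout $r<R_1$. Such a body has
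\begin{equation}
x\ge x_{\min}(R_1)=0.0127\,(R_1/R)^3 .
\end{equation}

Its density is that of a uniform ball of mass $x_{\min}M$, plus a positive superposition of balls no larger than $R_1$. If $R_1\le4.6$, each of these contributes positively to Eq.~(\ref{corot}). It follows that
\begin{equation}
F(R_1)\equiv x_{\min}(R_1)\,\bar k_c(R_1)\le X .
\end{equation}
Now $F$ is proportional to $\int_0^{R_1}k_cr^2dr$, and $k_c$ changes sign only once, from positive to negative, near $r=4.0$. The minimum of $F$ on an interval is therefore at an endpoint. From Table~\ref{t2},
\begin{equation}
F(2.2)=3.9\times10^{-4},\qquad F(2.6)=5.6\times10^{-4},\qquad F(4.6)=7.7\times10^{-4}.
\end{equation}

With $X=X_1$ all radii between $2.6$ and $4.6$ are excluded. A smaller body has $x\le X_1/\bar k_c(2.6)$, and a larger one has $x>x_{\min}(4.6)$. Thus, with or without co-rotation, condensed mirror matter is excluded in the range
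\begin{equation}
7.7\times10^{-4}<x<4.7\times10^{-3}.
\label{cond}
\end{equation}
This range contains the previous limit and extends a factor of five below it. With $X=X_0$ the excluded radii begin at $2.2$, and the lower end becomes $3.4\times10^{-4}$.

For a stiff body inside the core, assumption (ii) holds automatically. We use a standard argument of pulsation theory \cite{lw}. Suppose that $K_1\ge\gamma P_1$, where $P_1$ is the mirror pressure and $\gamma$ is a constant, and put $U_1=rs_1$. Since $P_1'=-\rho_1g$ and $P_1(R_1)=0$,
\begin{equation}
\int K_1\Delta_1^2r^2dr\ge\gamma\int P_1\big[r^4s_1'^2+3(r^3s_1^2)'\big]dr
\ge3\gamma\int\rho_1\frac gr\,U_1^2r^2dr .
\end{equation}
The shear energy is non-negative, and the gravitational part of $L$ is $4\pi G\rho-4g/r$. Hence
\begin{equation}
\omega_n^2\ge\min_{r\le R_1}\Big[(3\gamma-4)\frac gr+4\pi G\rho\Big].
\end{equation}
In the core $g/r\ge3.06$ and $4\pi G\rho\ge8.30$. For $\gamma\ge3.7$ we get $\omega_n^2\ge30.0>(1.05\,\omega)^2$, as required.

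\section{Conclusion}

We have combined the Earth's mass, moment of inertia and breathing frequency into a single inequality, Eq.~(\ref{main}). It is sensitive to mirror mass at every depth and nearly independent of the ordinary density. Table~\ref{t3} collects the resulting limits, which rest on assumptions (i)--(iii).

\begin{table}
\caption{Upper limits on $10^4\,M_1/M_\oplus$. The new limits hold for every stable profile, while those of Ref.~\cite{iv} are for uniform balls. Column $X_1$ includes variations of the inner core and upper mantle that the other two columns do not.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{llccc}
Mirror body&Rotation&Ref.~\cite{iv}&$X_0$&$X_1$\\ \hline
Within the inner core&up to co-rotation&3.8&2.7&5.4\\
Within the core&none&7.4&3.9&7.7\\
Within the core&up to co-rotation&7.4&6.3&13\\
Any radius&none&38&5.0&10\\
Condensed, with $x<4.7\times10^{-3}$&up to co-rotation&38&3.4&7.7
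\end{tabular}
\end{ruledtabular}
\end{table}

For non-rotating mirror matter the radius-independent limit falls from $3.8\times10^{-3}$ to $5\times10^{-4}$, or to $1.0\times10^{-3}$ with the wider family of Earth models. Condensed mirror matter is constrained at a similar level even when it rotates with the Earth.

We obtain no limit for co-rotating matter that extends through most of the mantle. The example of Section III\,A shows that other observations are needed in that case. Elsewhere the main uncertainty is the mean seismic velocity, and a full inversion of seismic data with $M_1$ as a free parameter would be the natural next step.

\end{document}
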